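\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Arbitrarily Many Stable Radii for an Acoustically Driven Bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bubble in a sound field can balance dissolution against rectified
diffusion. Computations at strong forcing and low gas concentration have
found a handful of stable sizes. This paper proves that, in the
Rayleigh--Plesset model with cycle-averaged diffusion, the number of stable
sizes has no upper bound. For almost every forcing amplitude, frequency and
concentration below saturation, it tends to infinity as the damping is
reduced. At weak forcing the stable radii obey an explicit quantization rule,
and they become dense in a half-line as forcing and damping vanish. In a
sufficiently degassed liquid this half-line contains all positive radii.
\end{abstract}

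\maketitle

A sonoluminescing bubble exchanges gas with the surrounding water in every
acoustic cycle, yet it can keep its size for billions of cycles
\cite{gai92,bar91}. Without sound it would dissolve \cite{eps50}. With sound,
it takes up more gas while expanded than it would at rest \cite{ell65}, and at
special values of the ambient radius $R_0$ gain and loss cancel. Such an
equilibrium is stable if a slightly larger bubble loses mass. How many stable
radii can one sound field support at one gas concentration?

Church \cite{chu88} and Kamath et al.\ \cite{kam93} recognized that resonances
can produce more than one. Brenner, Lohse, Oxtoby and Dupont \cite{bre96}
computed six, at a forcing of $1.25$ atm and one percent of saturation. They
proposed the discreteness of the radii as a signature of diffusive
stabilization. Later work mapped the stable region \cite{hil96}, identified the
roles of surface tension \cite{akh97} and chemistry \cite{loh97}, and located
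the resonances by a Mathieu approximation \cite{hil98}. These results are
numerical or approximate. Theorems on periodically forced bubbles
\cite{hak11,lai23} hold the mass of gas fixed. Many resonances are known for
such a bubble \cite{lau76}, and weakly dissipative systems often have many
attractors \cite{feu96}. An attractor gives a stable radius, however, only if
it balances the prescribed concentration and does so with the right slope.

Here we prove that there can be arbitrarily many stable radii. The mechanism is
the locking of a free oscillation of finite amplitude to the drive. Locking
fixes the period. A bubble that gains gas must then oscillate less strongly,
so that it loses the gas again. The main difficulty is to show that a single
sinusoid locks infinitely many different oscillations, because the locking
force is either exponentially small or of high order in the forcing.

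We begin with the model, which is that of Ref.~\cite{bre96} with the gas
pressure normalized as in Ref.~\cite{hil98}. The radius obeys the
Rayleigh--Plesset equation
\begin{gather}
\rho\Bigl(R\ddot R+\frac32\dot R^2\Bigr)=p-P_0-P(t)-\frac{2\sigma}{R}
+\delta\Bigl[\frac{R}{c_w}\frac{d}{dt}(p-P)-4\rho\nu\frac{\dot R}{R}\Bigr],
\label{rp}\\
P(t)=P_a\cos\omega t,\qquad
p=p_0\Bigl(\frac{R_0^3-a^3}{R^3-a^3}\Bigr)^{\gamma},\qquad
p_0=P_0+\frac{2\sigma}{R_0},\qquad a^3=bR_0^3 .\nonumber
\end{gather}
The density $\rho$, static pressure $P_0$, surface tension $\sigma$, viscosity
$\nu$ and sound speed $c_w$ are fixed and positive. The factor $\delta$ scales
the damping. We assume
\[
4/3\le\gamma\le2,\qquad 0<b\le1/3 ,
\]
which includes the values $\gamma=1.4$ and $b=8.73^{-3}$ of Ref.~\cite{bre96}.

Let $c=c_\infty/c_0$ be the gas concentration relative to saturation. When
diffusion is slow, the conditions for equilibrium and stability are
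\cite{fyr94,loe95,bre96}
\begin{equation}
C:=\frac{\oint pR^4\,dt}{P_0\oint R^4\,dt}=c,\qquad
\beta:=\frac{dC}{dR_0}>0 .
\label{eq}
\end{equation}
We call $R_0$ a \emph{stable radius} if (\ref{rp}) has a periodic solution that
satisfies (\ref{eq}) and has both Floquet multipliers strictly inside the unit
circle. The derivative is taken along the unique continuation of this solution
in $R_0$. There are two results.

\medskip
(A) \emph{For every $c\in(0,1)$ outside a countable set there are constants
$u_c,w>0$ with the following property. For almost every
$(P_a,\omega)\in(0,\infty)^2$ there are infinitely many integers $m$ such that,
whenever $0<\delta\le e^{-3wm}$, there is a stable radius
\begin{equation}
R_0=m\,u_c/\omega+O(1)
\label{ladder}
\end{equation}
whose oscillation has period $2\pi m/\omega$. The error is bounded uniformly in
$m$ and $\delta$. In particular, at fixed $c$, $P_a$ and $\omega$, the number
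of stable radii tends to infinity as $\delta\to0$.}
\medskip

The second result involves the \emph{free orbits}, the solutions with
$P_a=\delta=0$. For every $c\in(0,1)$ outside a countable set we shall
construct free orbits with $C=c$, one for each $R_0$ above some $R_c\ge0$.
Their period $T_c(R_0)$ is determined by quadratures and increases
continuously to infinity. There is also a $c_*>0$, depending only on $\gamma$
and $b$, such that $R_c=0$ and $T_c(0^+)=0$ for $c<c_*$.

\medskip
(B) \emph{For almost every $(c,\omega)\in(0,1)\times(0,\infty)$ the following
holds. Let $m/n$ be any positive fraction in lowest terms with $m=1$ or
$n\in\{1,2,4,8,\dots\}$, and let $R_{m/n}>R_c$ solve
\begin{equation}
\omega\,T_c(R_{m/n})=2\pi m/n .
\label{quant}
\end{equation}
There are $P_*,\delta_*>0$ such that, whenever $0<P_a<P_*$ and
$0<\delta\le\delta_*(P_a/P_0)^n$, there is a stable radius
$R_0=R_{m/n}+O(P_a)$ whose oscillation has period $2\pi m/\omega$.}
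\medskip

Any finite set of fractions can be realized at once, and the dyadic fractions
are dense. Hence, \emph{given finitely many open intervals in $(R_c,\infty)$,
each contains a stable radius once $P_a$ and then $\delta$ are small enough.}
For $c<c_*$, the choice $m=1$ gives arbitrarily many stable bubbles that all
repeat with the period of the drive.

To analyze the model, measure time in units of
$t_0=R_0(12\rho/25P_0)^{1/2}$ and put
\[
x=(R/R_0)^{5/2},\qquad V=x^{6/5},\qquad s=\frac{2\sigma}{P_0R_0},\qquad
\epsilon=\frac{P_a}{P_0}.
\]
For $\delta=0$, equation (\ref{rp}) becomes
\begin{equation}
\ddot x+U_x+\frac{P}{P_0}V_x=0,\qquad
\frac{dU}{dV}=1+sV^{-1/3}-(1+s)\Bigl(\frac{1-b}{V-b}\Bigr)^\gamma .
\label{ham}
\end{equation}
The potential has a single well at $V=1$, where we set $U=0$, and it diverges
as $V\to b$ and $V\to\infty$. Each energy $E>0$ therefore has one free orbit.
Its period $T=t_0\theta(E,s)$ and mean pressure $C(E,s)$ are analytic in
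$(E,s)$. We call the orbit \emph{regular} if
\begin{equation}
\theta_E>0,\qquad
\beta_0:=-\frac{C_E}{\theta_E}(\theta-s\theta_s)-sC_s>0 .
\label{reg}
\end{equation}
Since $t_0\propto R_0$ and $s\propto1/R_0$, the quantity $\beta_0$ is
$R_0\,dC/dR_0$ at fixed $T$. Two observations supply regular orbits.

\medskip
The first is that \emph{$\theta_E>0$ for all $E>0$ when $s=0$.} To see this, let
\[
v=\frac{V-b}{1-b},\quad b'=\frac{b}{1-b},\quad \eta=\frac{v}{v+b'},\quad
q=v^{-\gamma},\quad g=1-q,\quad \alpha=\frac1\gamma .
\]
Define $y$, with the sign of $v-1$, by $y^2/2=u(v):=\int_1^vg\,dv$. Then
$\theta$ is a positive constant times
$\int_{-\pi/2}^{\pi/2}x_y(y_{\max}\sin\vartheta)\,d\vartheta$. Moreover $x_{yy}$
is a positive constant times
\[
\Psi(v)=(v+b')^{-1/6}(K-\eta B),\qquad K=v_{yy},\qquad B=\frac{v_y^2}{6v}.
\]
It suffices to show that $\Psi(v_-)<\Psi(v_+)$ whenever $v_-<1<v_+$ and
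$u(v_-)=u(v_+)$. For $v\ge1$ the derivative of $u(v)-u(1/v)$ is
$(1-v^{-\gamma})(1-v^{\gamma-2})\ge0$, so $v_-\le1/v_+$. The claim will thus
follow from $\Psi(1)>0$ and
\begin{equation}
\Psi(v)<\Psi(1)v^{1/6}\quad(v<1),\qquad
\Psi(v)>\Psi(1)v^{-1/6}\quad(v>1).
\label{psi}
\end{equation}
We have $v_y^2=2u/g^2=2\alpha\int_0^1t(1-tg)^{-1-\alpha}dt$ and
$K=\frac12\,d(v_y^2)/dv$. Taking $tq/(1-tg)$ as the new integration variable
gives
\begin{equation}
K=(1+\alpha)\int_0^1t^2D^{\alpha-2}dt,\qquad
B=\frac\alpha3\int_0^1tD^{\alpha-2}dt,\qquad D=1-(1-t)g .
\label{KB}
\end{equation}
In particular $\Psi(1)>0$. Differentiating once more before changing variables
gives $\kappa:=vK_v/K=(2\gamma+1)\bar t-(\gamma+1)$, where $\bar t$ is the mean
of $t$ with weight $t^2D^{\alpha-2}$.

For $v<1$ the factor $D^{\alpha-2}$ increases with $t$. Hence $\bar t\ge3/4$ and
$\kappa\ge\kappa_0:=(2\gamma-1)/4$. Differentiating $gv_y=y$ gives
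$6\gamma qB+gK=1$. Differentiating again, with $vB_v=K/3-B$, gives
\[
Z:=\frac{6B}{K}=\frac{3+g\kappa/(\gamma q)}{\gamma+1}
\ge\frac{3-\kappa/\gamma}{\gamma+1}.
\]
Also
\[
\frac{(v+b')^{1/6}}{K}\Bigl(v\Psi_v-\frac\Psi6\Bigr)
=\kappa-\frac16-\frac\eta2+\frac{7\eta^2+\eta}{36}Z .
\]
Insert the lower bound for $Z$. The result increases with $\kappa$, so we may
put $\kappa=\kappa_0$. The bound for $Z$ is then
$(10\gamma+1)/[4\gamma(\gamma+1)]<6/5$, so the expression decreases with $\eta$
on $[0,1]$. It is therefore at least
\[
\frac{2\gamma-1}{4}-\frac23+\frac{10\gamma+1}{18\gamma(\gamma+1)},
\]
which increases with $\gamma$ and equals $1/168$ at $\gamma=4/3$. Thus
$v^{-1/6}\Psi$ increases on $(0,1)$, proving the first half of (\ref{psi}).

For $v>1$ we have $0<g<1$. Expand $K-(1-b)B=\sum_{j\ge0}J_jg^j$ using
(\ref{KB}). The coefficient $J_j$ has the sign of
$2(1+\alpha)/(j+3)-(1-b)\alpha/3$, which changes once, from positive to
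negative. Further,
\[
J_1\ge\frac{(2-\alpha)(3+\alpha)}{36}>\frac19,\qquad
\sum_{j\ge1}J_j\ge\frac{2-\alpha}{6}>\frac19 .
\]
So $\sum_{j\ge1}J_jg^j-g/9$ has one sign change in its coefficients and is
positive at $g=1$. Divided by a suitable power of $g$ it is decreasing, and
hence it is positive on $(0,1)$. Finally $B\le1/3$ and
$\eta-(1-b)=b(v-1)/(v+b')\le bg\le g/3$. It follows that $K-\eta B>J_0$. Since
$v+b'\le v(1+b')$, the second half of (\ref{psi}) follows.

\medskip
The second observation concerns large oscillations. Label a free orbit by $R_0$
and its maximum radius $R_M$. \emph{There is a $\Lambda$, depending only on
$\gamma$ and $b$, such that for $R_M\ge\Lambda R_0$ and all $\sigma\ge0$,
\begin{equation}
\frac{\partial\ln T}{\partial\ln R_0}=0,\quad
\frac{\partial\ln T}{\partial\ln R_M}\in\Bigl[1,\frac32\Bigr],\quad
\frac{\partial\ln C}{\partial\ln R_0}\in[3,6],\quad
\frac{\partial\ln C}{\partial\ln R_M}\in\Bigl[-\frac{13}2,-\frac72\Bigr],
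\label{logs}
\end{equation}
each up to an error of at most $1/100$.} The energy integral is
\[
\tfrac32\rho R^3\dot R^2=Q(R)-W(R)+W(R_M),
\]
where $Q=P_0(R_M^3-R^3)+3\sigma(R_M^2-R^2)$ and $W=p\,(R^3-a^3)/(\gamma-1)$. Put
$Y_j=\int_0^{R_M}R^{j+3/2}Q^{-1/2}dR$. We claim that, with relative errors
tending to zero uniformly as $R_M/R_0\to\infty$,
\begin{equation}
T\simeq\sqrt{6\rho}\,Y_0,\qquad
P_0C\simeq\frac{\frac23a^{7/2}Q(0)^{1/2}+p_0(R_0^3-a^3)^\gamma Y_{4-3\gamma}}{Y_4}.
\label{large}
\end{equation}

Use units with $R_0=p_0=1$, so that $P_0,2\sigma\le1$ and $Q(0)\ge R_M^2$. Split
the time integrals at $R=2$. For $R\ge2$ we have $Q\ge Q(0)(1-R/R_M)$ and
$W(R)-W(R_M)=O(1-R/R_M)$, so $W$ can be dropped. Since
$Y_j\asymp R_M^{j+5/2}Q(0)^{-1/2}$ and $j+5/2\ge1/2$ in each case, bounded
values of $R$ contribute negligibly to $Y_j$. This yields the three $Y_j$ in
(\ref{large}).

For $R\le2$ integrate in $W$, noting that $dR/dW$ and $dQ/dW$ are $O(W^{-2})$.
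The turning point is at $W_-=Q(0)+O(1)$, and the right side of the energy
integral is $(W_--W)(1+o(1))$. The inner contributions to be added to $Y_0$ and
$Y_4$ are thus $O(Q(0)^{-1/2})$, which is negligible. Because $dW=-3pR^2dR$, the
inner contribution to the numerator is
$\frac13\int R^{7/2}(W_--W)^{-1/2}dW\simeq\frac23a^{7/2}Q(0)^{1/2}$. This
proves (\ref{large}).

The same estimates hold when $R_0$ and $R_M$ are multiplied by complex numbers
in a small fixed disc about $1$. One integrates along straight segments in $R$
and $W$, and the terms that were positive have small arguments and cannot
cancel. By Cauchy's estimate we may therefore differentiate the logarithms in
(\ref{large}). Scaling $R$ by $R_M$ shows that
$\partial\ln Y_j/\partial\ln R_M\in[j+1,j+\frac32]$. The two terms of the
numerator have logarithmic derivatives in $R_0$ equal to $7/2$ and to a number
in $[3\gamma-1,3\gamma]$. This gives (\ref{logs}).

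\medskip
We can now construct $T_c$. The analytic function $C(E,0)$ tends to $1$ as
$E\to0$, and to $0$ as $E\to\infty$ by (\ref{logs}). If $c$ is not one of its
countably many critical values, the first solution $E_0$ of $C(E,0)=c$ has
$C_E<0$. This orbit is regular by the first observation. It continues to regular
orbits with $C=c$ for small $s$, that is, for $R_0>R_c$. Along them
$R_0T_c'=-t_0\theta_E\beta_0/C_E>0$, and $T_c\to\infty$.

Next put $c_*=[(1-b)/(\Lambda^3-b)]^\gamma$. At $R_M=\Lambda R_0$ we have
$C\ge p(R_M)/P_0\ge c_*$. For $c<c_*$ and every $R_0>0$, (\ref{logs}) then gives
a unique $R_M>\Lambda R_0$ with $C=c$. It also shows that this orbit is regular
and that $d\ln T_c/d\ln R_0>2/5$. Thus $R_c=0$ and $T_c(0^+)=0$.

\medskip
We turn to locking. The method is the Lyapunov--Schmidt form of subharmonic
Melnikov theory (see Refs.~\cite{gen06,cen20} for weakly damped oscillators),
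with the mass balance as an additional equation. Seek a solution making $n$
oscillations in $m$ periods of the drive, with $m,n$ coprime. Put
\[
\lambda=m/n,\qquad \tau=\omega t/\lambda,\qquad r=\omega t_0/\lambda,\qquad
k=rs,\qquad f(\tau)=\epsilon\cos\lambda\tau .
\]
Changing $R_0$ changes $r$ in proportion and leaves $k$ and $f$ fixed. Take a
regular orbit with $C=c$, written as an even $2\pi$-periodic function
$x_0(\tau)$, with parameters $r_0=2\pi/\theta$ and $k_0$. For each phase $\phi$,
consider the following problem for a $2\pi n$-periodic function $x$ and a
number $\mu$:
\begin{equation}
r^2x''+U_x(x;k/r)+fV_x(x)+\delta\,{\cal D}=\mu\,x_0'(\tau+\phi),\qquad
\oint\bigl[x-x_0(\tau+\phi)\bigr]x_0'(\tau+\phi)\,d\tau=0 .
\label{ls}
\end{equation}
By (\ref{rp}), ${\cal D}=d_1x'+d_2f'$, with $d_1,d_2$ analytic in $(x,r,k)$ and
$d_1>0$. For bounded $\epsilon$ the damping is thus a perturbation of size
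$O(m\delta)$. Solutions with $\mu=0$ solve (\ref{rp}).

We take $x$ in the Sobolev space $H^1$, and take $f$ and the equation in
$H^{-1}$. The problem is then analytic in all its variables. The advantage of
these spaces is that a rapid forcing of any fixed amplitude is small in
$H^{-1}$. Let $L=r_0^2\partial_\tau^2+U_{xx}(x_0)$. Since $\theta_E\ne0$, its
monodromy matrix $M_0$ is a nontrivial Jordan block with eigenvalue $1$. The
periodic kernel of $L$ is therefore spanned by $x_0'$, and its range is
orthogonal to $x_0'$. Hence the linearization of (\ref{ls}) in $(x,\mu)$ is
invertible. The implicit function theorem gives a unique nearby solution for
$(f,r,k,m\delta)$ near $(0,r_0,k_0,0)$, uniformly in $\phi$.

At that point $\partial_rC=\beta_0/r_0>0$, so $C=c$ can be solved for $r$. Write
$\tilde\mu(\phi)$ for $\mu$ at this value of $r$ when $\delta=0$. By uniqueness,
at $\delta=0$ both $\mu$ and $\tilde\mu$ are odd in $\phi$ and have the periods
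$2\pi$ and $2\pi/\lambda$, hence the period $2\pi/m$. They vanish at $\phi=0$
and $\phi=\pi/m$, in the case of $\mu$ for every $r$. The locking criterion is
as follows.

\emph{Let $\epsilon$ be bounded and $(f,k)$ sufficiently near $(0,k_0)$. Suppose
that $\tilde\mu'(0)\,\tilde\mu'(\pi/m)<0$. Let $\Delta$ be the smaller modulus of
these two derivatives, and let $\Gamma$ be the $C^2$ norm of $\mu$ in
$(\phi,r)$ at $\delta=0$. There is an $\ell>0$, independent of $f$, $k$ and $m$,
such that for
\begin{equation}
0<m\delta\le\ell\,\Delta^2/\Gamma
\label{lock}
\end{equation}
there is a stable radius with $r=r_0+O(\|f\|_{H^{-1}}+|k-k_0|+m\delta)$.}

To prove it, let $\phi_*$ be either of the two phases. Damping changes $\mu$ by
$O(m\delta)$ in $C^1$. On the curve $C=c$, for $|\phi-\phi_*|=O(m\delta/\Delta)$,
condition (\ref{lock}) gives
\[
\mu_\phi=\tilde\mu'(\phi_*)+O(\ell\Delta),\qquad \mu_r=O(\ell\Delta).
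\]
For small $\ell$ both zeros of $\mu$ therefore persist, with opposite signs of
$\mu_\phi$. When either zero is continued in $r$, we have
$d\phi/dr=-\mu_r/\mu_\phi=O(\ell)$. Thus $dC/dr=\partial_rC+O(\ell)>0$, which is
$\beta>0$.

It remains to find the multipliers. At a zero of $\mu$, the function
$\xi=\partial_\phi x$ is a periodic solution of the linearized equation with
right side $\mu_\phi x_0'(\tau+\phi)$. Let $M$ be the monodromy matrix starting
from $\tau=-\phi$, and let $\mathbf v=(\xi,\xi')$ there. Variation of constants
gives $(I-M)\mathbf v=\mu_\phi\mathbf h$, where $\mathbf h$ is the response to
$x_0'(\tau+\phi)$ after one period from zero data. Hence
\[
\det(I-M)\,\mathbf v=\mu_\phi\operatorname{adj}(I-M)\,\mathbf h .
\]
As the perturbation tends to zero, the coefficients of the linearized equation
stay bounded and converge weakly, so $M\to M_0$ and $\mathbf h\to\mathbf h_0$.
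Also $\xi$ is bounded in $H^2$ and converges in $H^1$, so
$\mathbf v\to\mathbf v_0=(0,x_0''(0))\ne0$.

The range of $I-M_0$, and the kernel and range of its adjugate, are all spanned
by $\mathbf v_0$. The vector $\mathbf h_0$ is not in this line, because
$L\xi=x_0'$ has no periodic solution. Consequently
$\det(I-M)=(\chi+o(1))\mu_\phi$, with the same $\chi\ne0$ at both zeros. At one
of them $\det(I-M)>0$. In addition $\det(I+M)>0$ since $M$ is near $M_0$, and
$0<\det M<1$ since $d_1>0$. These three inequalities place both multipliers
inside the unit circle, and the criterion is proved.

\medskip
We now prove (A). Take $n=1$, and take for $x_0$ the regular orbit with $s=0$
and energy $E_0$. Then $k_0=0$, $\|f\|_{H^{-1}}=O(\epsilon/m)$ and $k=\Omega/m$,
where $\Omega=\omega t_0s$ is a fixed multiple of $\omega$. The reduction
therefore applies at \emph{any} amplitude and frequency once $m$ is large. We
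must show that the first harmonic of $\tilde\mu$ dominates the others.

Let $|\mathrm{Im}\,\tau|<w$ be the widest strip in which
$V_0(\tau)=x_0^{6/5}=\sum_j\hat V_j\cos j\tau$ is holomorphic. The energy
integral reads
\[
\tfrac{25}{72}r_0^2V_0'^2=V_0^{1/3}\bigl[E_0-U(V_0)\bigr].
\]
Suppose that $V_0$ takes the value $b$ or $0$ in the strip, and continue this
identity to such a point nearest the real axis. The value $b$ is impossible,
because the right side would be unbounded. A zero of order $j$ would require
$2(j-1)=j/3$, which is also impossible, unless $E_0$ equals a branch of $U(0)$.
At most two real numbers are such values, and we discard the corresponding
concentrations. So $V_0$ omits $0$ and $b$. By Picard's theorem $w$ is finite,
and
\begin{equation}
\limsup_{m\to\infty}|\hat V_m|^{1/m}=e^{-w}.
\label{had}
\end{equation}

All powers of $V_0$ and $V_0-b$ are holomorphic and periodic in the strip, so
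(\ref{ls}) makes sense for complex $\phi$ with $|\mathrm{Im}\,\phi|<w$. Its
linearization has index zero and remains invertible. Indeed, an element of the
kernel solves a linear differential equation and extends to the strip, and a
shift of contour makes it an element of the kernel at $\phi=0$. The unperturbed
values of $\oint V^{4/3}d\tau$ and $\partial_rC$ do not depend on $\phi$. Thus for
each $w'<w$ the function $\tilde\mu$ is holomorphic, with $|\tilde\mu|\le1$, for
$|\mathrm{Im}\,\phi|\le w'$ and $(f,k)$ in a complex neighborhood of zero.

Fix a ray $(\epsilon,\Omega)=z(\bar\epsilon,\bar\Omega)$ with
$\bar\epsilon,\bar\Omega>0$, and allow complex $z$ with $|z|\le1$. For
$m\ge m_0(w')$, shifting the contour in the Fourier integrals gives
\begin{equation}
\tilde\mu=\sum_{j\ge1}\mu_{m,j}(z)\sin jm\phi,\qquad
|\mu_{m,j}(z)|\le2e^{-jmw'} .
\label{four}
\end{equation}
This is the usual route to exponentially small upper bounds \cite{hol88}. For a
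lower bound, differentiate (\ref{ls}) in $z$ at $z=0$ and integrate against
$x_0'(\tau+\phi)$. The terms from $r$ and $k$ are total derivatives, leaving
\[
\partial_z\tilde\mu\oint x_0'^2\,d\tau
=\bar\epsilon\oint V_0'(\tau+\phi)\cos m\tau\,d\tau
=-\pi\bar\epsilon\,m\hat V_m\sin m\phi .
\]
Put $F_m(z)=\mu_{m,1}(z)/z$ and $G_m=\max_{|z|\le1}|F_m|$. Then $|F_m(0)|$ is a
positive constant times $m|\hat V_m|$, while $G_m\le2e^{-mw'}$ with $w'<w$
arbitrary. Along a subsequence realizing (\ref{had}),
\[
m^{-1}\ln G_m\to-w,\qquad m^{-1}\ln\bigl(G_m/|F_m(0)|\bigr)\to0 .
\]

We transfer this from $z=0$ to finite forcing by a classical inequality of
Cartan type. If $F$ is holomorphic with $|F|\le1$ in the unit disc, then
\[
\int_0^{1/2}\ln\frac1{|F(z)|}\,dz\le A_0\ln\frac1{|F(0)|},
\]
with an absolute constant $A_0$. To check it, factor $F$ into a zero-free
function and Blaschke factors. Harnack's inequality handles the zero-free part
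and the zeros of modulus at least $3/4$. Each remaining zero contributes a
bounded amount on the left and at least $\ln(4/3)$ to the logarithm on the
right.

Apply the inequality to $F_m/G_m$ and use Fatou's lemma. For almost every
$z\in(0,1/2)$ we obtain $\liminf m^{-1}\ln(G_m/|F_m(z)|)=0$ along the
subsequence. Hence
\begin{equation}
|\mu_{m,1}(z)|\ge e^{-5mw/4}\quad\text{for infinitely many }m .
\label{low}
\end{equation}
The set of $(\epsilon,\Omega)$ where this holds is a Borel set. Since
$(\bar\epsilon,\bar\Omega)$ was arbitrary, it has full measure by Fubini's
theorem.

With $w'=3w/4$, (\ref{four}) gives $\sum_{j\ge2}j|\mu_{m,j}|=O(e^{-3mw/2})$. For
large $m$ satisfying (\ref{low}), the derivatives $\tilde\mu'(0)$ and
$\tilde\mu'(\pi/m)$ therefore have opposite signs, and $\Delta\ge e^{-5mw/4}$.
As $\Gamma=O(1)$, condition (\ref{lock}) holds for $\delta\le e^{-3mw}$. Finally
$r=r_0+O(1/m)$, which is (\ref{ladder}) with
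\[
u_c=\frac{2\pi}{\theta(E_0,0)}\Bigl(\frac{25P_0}{12\rho}\Bigr)^{1/2}.
\]
This proves (A).

\medskip
For (B), fix $m/n$, take for $x_0$ the regular orbit selected by (\ref{quant}),
and let $\epsilon\to0$. Set $\delta=0$ and write
$f=z_+e^{i\lambda\tau}+z_-e^{-i\lambda\tau}$. By invariance under time
translation, the coefficient of $z_+^jz_-^l$ in $\mu$ is proportional to
$e^{-i(j-l)\lambda\phi}$. It must be $2\pi$-periodic, so it vanishes unless $n$
divides $j-l$. Time reversal removes the terms with $j=l$ and relates those in
$z_+^n$ and $z_-^n$. Thus $\Gamma=O(\epsilon^n)$ and
\begin{equation}
\tilde\mu=\mathrm{const}\cdot{\cal M}\,\epsilon^n\sin m\phi+O(\epsilon^{n+1})
\label{mel}
\end{equation}
in $C^1$. The constant is nonzero, and ${\cal M}$ is found as follows.

Put $z_-=\phi=0$ and $r=r_0$, and expand $x=\sum_jz_+^jx_j$. For $0<j<n$ one
must solve $Lx_j+S_j=0$, where $S_j$ is built from the lower orders and has the
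form $e^{ij\lambda\tau}$ times a $2\pi$-periodic function. On such functions $L$
is invertible, since its multipliers equal $1$ and $j\lambda$ is not an integer.
At order $n$, integration against $x_0'$ gives
\[
{\cal M}(E,s)=\int_0^{2\pi}x_0'S_n\,d\tau .
\]
This recursion makes sense for every free orbit, so ${\cal M}$ is analytic in
the whole quadrant $E,s>0$. We show that it is not identically zero by taking
two limits.

The first limit is small amplitude. In the convergent Poincar\'e--Lindstedt
series $x_0=1+2A\cos\tau+\cdots$, the coefficient of $A^l$ is a trigonometric
polynomial of degree at most $l$. The same then holds for $e^{-ij\lambda\tau}x_j$.
Since $e^{in\lambda\tau}=e^{im\tau}$, we have ${\cal M}=O(A^m)$, and the
coefficient of $A^m$ involves only the extreme terms $A^le^{-il\tau}$. Write
$U_x=\sum_{j\ge1}U_j(s)(x-1)^j$. The coefficient is then computed by putting
$r_0^2=U_1$ and using formal power series in $y\propto Ae^{-i\tau}$ and
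$\zeta\propto z_+e^{i\lambda\tau}$.

The second limit is in $s$. Each $U_j$ is affine in $s$. By (\ref{ham}), $U_1$
vanishes at $s_B=-3\gamma/(3\gamma-1+b)$, where
\[
U_2=\frac12\Bigl(\frac65\Bigr)^3\frac{s_B}{3}
\Bigl(\frac43-\frac{\gamma+1}{1-b}\Bigr)\ne0 .
\]
Put $x-1=-U_1X/U_2$ and $\zeta=V_x(1)U_2U_1^{-2}z_+e^{i\lambda\tau}$, and scale
$y$ so that it enters $X$ with coefficient $-6$. The equation becomes
\begin{equation}
X''+X=X^2+\zeta+\cdots ,
\label{helm}
\end{equation}
where the omitted terms have coefficients rational in $s$ that vanish at $s_B$.
This is the quadratic normal form at the Blake threshold \cite{har99}, used here
only algebraically. The rescaled coefficient of $A^m$ is a rational function of
$s$, finite at $s_B$. It is enough to show that its value there is nonzero.

Drop the omitted terms and write $X=\sum_jX_j(y)\zeta^j$, with
$X_j=\sum_lX_{j,l}y^l$. The identity $\sum_{0<i<l}i(l-i)=(l^3-l)/6$ shows that
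$X_0=-6\sum_{l\ge1}ly^l$. For $0<j<n$,
\begin{equation}
\bigl[1-(j\lambda-l)^2\bigr]X_{j,l}=[y^l]\bigl(2X_0X_j+\Sigma_j\bigr),
\label{rec}
\end{equation}
where $[y^l]$ extracts a coefficient, $\Sigma_1=1$, and
$\Sigma_j=\sum_{0<i<j}X_iX_{j-i}$ for $j\ge2$. Up to a nonzero factor, the value
we need is
\[
H=-\frac16[y^m]\Bigl(y\frac{dX_0}{dy}\Sigma_n\Bigr)
=\sum_{l=1}^ml^2\,[y^{m-l}]\Sigma_n .
\]
If $n=1$, then $H=m^2$. If $m=1$, only the coefficients $X_{j,0}$ enter. Their
divisors $1-j^2/n^2$ are positive, so $H>0$.

If $n=2^d$ with $d\ge1$, the divisors can have both signs, and we exclude
cancellation by counting powers of two. Let $\operatorname{ord}$ denote the
exponent of $2$ in a rational number. Since $m$ is odd,
$\operatorname{ord}(j\lambda-l)=\operatorname{ord}j-d<0$. Dividing by the
bracket in (\ref{rec}) therefore raises $\operatorname{ord}$ by exactly
$2(d-\operatorname{ord}j)$. Define
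\[
\psi_q(j)=\max\bigl(2\lfloor j/q\rfloor-1,\,0\bigr),\qquad
\psi=\sum_{q=2,4,8,\dots}\psi_q,\qquad e(j)=2d(2j-1)-2\psi(j).
\]
For $0<i<j$, the difference $\psi_q(j)-\psi_q(i)-\psi_q(j-i)$ is nonnegative,
and it is at least $1$ if $q$ divides $j$. If both parts are at least $q$, this
follows from superadditivity of the floor. If one part is smaller than $q$, its
$\psi_q$ vanishes, and when $q$ divides $j$ the floor for the other part drops
by one. Summing over $q$ gives
\begin{equation}
e(j)\le e(i)+e(j-i)+2(d-\operatorname{ord}j).
\label{val}
\end{equation}
Equality holds when $j=2i$ is a power of two, because $\psi(2^l)=2^{l+1}-l-2$.

Now induct in (\ref{rec}), first on $j$ and then on $l$, starting from
$e(1)=2d$. By (\ref{val}), all coefficients of $2^{-e(j)}X_j$ have odd
denominators, so they can be reduced modulo $2$. The term $2X_0X_j$ then drops
out. So do the terms of $\Sigma_j$ with $i\ne j-i$, which come in equal pairs.
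When $j\ge2$ is a power of two only $X_{j/2}^2$ remains, and for it (\ref{val})
is an equality. Hence $2^{-e(j)}X_j\equiv1$ as a power series modulo $2$ for
$j=1,2,4,\dots,n/2$. In the same way $2^{-e(n)}\Sigma_n\equiv1$. It follows that
\[
2^{-e(n)}H\equiv m^2\equiv1\pmod 2 ,
\]
so $H\ne0$.

In each case the zeros of ${\cal M}$ thus form a null set in the $(E,s)$
quadrant. So does their image under the smooth map
$(E,s)\mapsto(c,\omega)=(C,\,2\pi\lambda/T)$, where $R_0=2\sigma/(P_0s)$. We
discard these images for the countably many fractions. For the remaining
$(c,\omega)$ and small $\epsilon$, (\ref{mel}) gives opposite signs of
$\tilde\mu'$ at $0$ and $\pi/m$, with $\Delta\asymp\Gamma\asymp\epsilon^n$.
Condition (\ref{lock}) becomes $\delta\le\delta_*\epsilon^n$. This proves (B).

The exponent $n$ cannot be improved for solutions near the chosen free orbit.
At the unperturbed point
$\partial_\delta\mu=\oint d_1x_0'^2\,d\tau/\oint x_0'^2\,d\tau>0$, so $\mu=0$
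forces $\delta=O(\epsilon^n)$.

\medskip
We next consider what these results predict. Within (\ref{rp}), weak damping
does not require a different liquid. Multiply $P_0$ and $P_a$ by $\delta^2$,
$\omega$ by $\delta^3$, and all lengths by $\delta^{-2}$. Inertia, pressure and
surface tension then scale by $\delta^2$ and both damping terms by $\delta^3$,
which reproduces the factor $\delta$. In this limit the radii (\ref{ladder})
lie on a lattice whose spacing is set by the concentration and the frequency,
and not by the forcing amplitude. The harmonic radii are
$R_{1/n}\approx u_c/(n\omega)$ as long as $s$ is small. The Mathieu
approximation gives a similar $1/n$ law at strong forcing \cite{hil98}.

Several limits on the scope should be kept in mind. We have used the averaged
criterion (\ref{eq}), which presumes that diffusion is slower than relaxation to
the periodic orbit. The model assumes a spherical bubble at a fixed position and
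omits heat conduction and vapor. Shape instabilities \cite{hil96} may well
remove many of these states, especially the large bubbles of (A). Each radius is
constructed on its own branch of periodic solutions, so the one reached depends
on the initial motion as well as the initial mass. Finally, we have not
evaluated $c_*$, $P_*$, $\delta_*$ or the exceptional sets. The results
therefore do not give the number of stable radii in water at one atmosphere,
and they do not verify the six particular values of Ref.~\cite{bre96}.

In summary, rectified diffusion can stabilize any number of bubble sizes under a
single sinusoidal drive at a single concentration. Neither strong forcing nor
strong degassing is needed if the damping is weak. The stable radii have no
intrinsic minimum spacing, since they become dense as forcing and damping
vanish. A test of the diffusive mechanism based on discreteness should
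therefore be made at known damping, and the rule (\ref{quant}) says where
further radii appear as the damping is lowered.

\end{document}
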